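\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\title[A short proof of an averaging theorem]{A short proof of the averaging theorem for Schr\"odinger equations with small nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $V$ be a non-resonant potential, and let the solutions of
\[\frac{d}{dt}u+i(-\triangle u+V(x)u)=\epsilon\mathcal{P}(\triangle u,\nabla u,u,x),\quad x\in\T^d,\]
obey an a-priori bound for $t\lesssim\epsilon^{-1}$. A theorem of G.~Huang says that, as $\epsilon\to0$, their actions converge to the actions of a solution of an effective equation, provided that this equation is well posed. We give a short proof, which rests on the Arzel\`a--Ascoli theorem, the Riemann--Lebesgue lemma and Gronwall's inequality. It also shows that the well-posedness of the effective equation need not be assumed.
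\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This note concerns the equation
\begin{equation}\label{nls}
\frac{d}{dt}u+i(-\triangle u+V(x)u)=\epsilon\mathcal{P}(\triangle u,\nabla u,u,x),\quad x\in\T^d,
\end{equation}
with $0<\epsilon\leqslant1$, a potential $V\in C^n(\T^d)$, $V\geqslant1$, and a function $\mathcal{P}:\C^{d+2}\times\T^d\to\C$ that is $C^\infty$ in the real sense. We write $\|\cdot\|_p$ for the norm of the complex Sobolev space $H^p=H^p(\T^d)$ and put $p_d=\frac d2+2$. A solution in a given space is a continuous curve in it that satisfies the equation integrated in time. The setting is that of Huang \cite{H}, and so is the following hypothesis, in which $T>0$ is fixed.
\smallskip

\noindent{\bf Assumption A} {\it (a-priori estimate). To every $p>p_d+2$ corresponds a number $n_1(p)$ with the following property. If $n\geqslant n_1(p)$, $0<\epsilon\leqslant1$ and $\|u_0\|_p\leqslant M_0$, then \eqref{nls} has a unique solution $u^\epsilon$ in $H^p$ on $[0,T\epsilon^{-1}]$ with $u^\epsilon(0)=u_0$, and $\|u^\epsilon(t)\|_p\leqslant C(T,p,M_0)$ on this interval.}
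\smallskip

Let $\{\zeta_k\}_{k\geqslant1}$ be an orthonormal basis of $L^2(\T^d)$ made of real eigenfunctions of $A_V=-\triangle+V$, with eigenvalues $1\leqslant\lambda_1\leqslant\lambda_2\leqslant\cdots$, and let $\Lambda=(\lambda_1,\lambda_2,\dots)$. The potential is {\it non-resonant} if $l\cdot\Lambda\neq0$ for each non-zero integer vector $l$ with finitely many non-zero entries. For $u=\sum v_k\zeta_k$ we set $\Psi(u)=v=(v_1,v_2,\dots)$. The {\it actions} of $v$ are $I(v)=(\frac12|v_k|^2)_{k\geqslant1}$. The spaces $h^p$ of complex sequences and $h^p_I$ of real sequences are defined by the norms
\[|v|_p^2=\sum_k\lambda_k^p|v_k|^2,\qquad |I|^\sim_p=2\sum_k\lambda_k^p|I_k|.\]
In the slow time $\tau=\epsilon t$, the curve $v^\epsilon(\tau)=\Psi(u^\epsilon(\epsilon^{-1}\tau))$, $0\leqslant\tau\leqslant T$, satisfies
\begin{equation}\label{veq}
\dot v_k+i\epsilon^{-1}\lambda_kv_k=P_k(v),\quad k\geqslant1,
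\end{equation}
where $P(v)=\Psi(\mathcal{P}(\triangle u,\nabla u,u,x))$ with $u=\Psi^{-1}v$. Hence its actions satisfy $\dot I_k=F_k(v):=\operatorname{Re}(\bar v_kP_k(v))$.

The compact group $\T^\infty=(\mathbb{R}/2\pi\mathbb{Z})^{\mathbb N}$, with Haar probability measure $d\theta$, acts on sequences by $\Phi_\theta v=(e^{i\theta_k}v_k)_{k\geqslant1}$. The {\it averaged equation} is
\begin{equation}\label{av}
\dot J_k=\langle F_k\rangle(J),\quad k\geqslant1,\qquad\text{where}\quad\langle F_k\rangle(I(v))=\int_{\T^\infty}F_k(\Phi_\theta v)\,d\theta,
\end{equation}
and the {\it effective equation}, a notion due to Kuksin \cite{K}, is
\begin{equation}\label{eff}
\dot v=R(v),\qquad R(v)=\int_{\T^\infty}\Phi_{-\theta}P(\Phi_\theta v)\,d\theta.
\end{equation}

\begin{theorem}\label{main}
Let $V$ be non-resonant and let Assumption A hold. Let $p>p_d+2$, $n\geqslant\max\{p,n_1(p)\}$ and $u_0\in H^p$. Then \eqref{eff} has a unique solution $v\in C([0,T],h^p)$ with $v(0)=\Psi(u_0)$. The curve $I^0=I(v(\cdot))$ belongs to $C([0,T],h^p_I)$ and solves \eqref{av} with $I^0(0)=I(\Psi(u_0))$. For every $q<p$,
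\[I(v^\epsilon(\cdot))\underset{\epsilon\to0}\longrightarrow I^0(\cdot)\quad\text{in}\quad C([0,T],h^q_I).\]
\end{theorem}

This is Theorem 0.1 of \cite{H} with one hypothesis fewer. There the local well-posedness of \eqref{eff} in $h^p$ is required as Assumption B, while here it is part of the conclusion.\footnote{Non-resonance is not repeated in the statement in \cite{H}, but it is used in the proof there and cannot be omitted. For $d=1$, $V\equiv1$, $\mathcal P=\partial_xu$ and the trigonometric basis we have $R=0$, whereas the actions of the solution $e^{-2it}\cos(x+\epsilon t)$ are not constant in $\tau$.}

The proof in \cite{H} works in action-angle variables. It truncates the system, cuts out the singularities at $I_k=0$, averages over short time intervals, and lifts the limit to a solution of \eqref{eff} with the help of Whitney's theorem on even functions. The simplest proof we know is that of Huang, Kuksin and Maiocchi \cite{HKM}; see Jian, Kuksin and Wu \cite{JKW} for its finite-dimensional version. It also covers resonant spectra, which we do not treat, and it avoids the singularities by means of the interaction representation. It first shows, using Galerkin truncation and Fej\'er polynomials, that time averages of the vector field converge uniformly on balls. It then freezes the solution on intervals of length $\sqrt\epsilon$ and sums the errors. For perturbations of second order, as in \eqref{nls}, the well-posedness of the effective equation remains an assumption there.

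We keep from \cite{HKM} the interaction representation and the compactness argument, a scheme that also underlies Schochet's filtering method \cite{S}. But we pass to a limiting curve first and average only along this one curve. Truncations, partitions of the time interval and uniform estimates of averages then become unnecessary. All that is needed is Weyl's equidistribution theorem, in a form familiar from two-scale convergence \cite{A} (Lemma~\ref{weyl}). We claim no novelty for these tools.

A limiting curve is bounded in $h^p$, but a priori it is continuous only in weaker norms, so Assumption B would not apply to it directly. We use instead that $R$ is diagonal, $R_k(v)=r_k(v)v_k$. For polynomial fields this is noted in \cite[Example 2.2]{HKM}. The diagonal form leads to a single Gronwall estimate, which gives both the uniqueness of the limit and its continuity in $h^p$, although $R$ loses two derivatives. We have not found this argument (Lemmas \ref{comp} and \ref{cont}) in the literature.
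\smallskip

\noindent{\bf Plan of the paper.} Section 1 lists the standard facts that we use. Section 2 contains the estimate for the effective equation, and Section 3 the proof of Theorem~\ref{main}. The hypotheses of the theorem are in force throughout.

\section{Properties of $A_V$ and of the perturbation}

By elliptic regularity and interpolation, $\Psi:H^s\to h^s$ is an isomorphism for all real $s\in[0,n]$. Since $\lambda_k\to\infty$, the ball
\[B(M)=\{v:\ |v|_p\leqslant M\}\]
is compact in $h^{p-2}$. Each $\Phi_\theta$ is an isometry of every $h^s$, and by dominated convergence the map $(\theta,v)\mapsto\Phi_\theta v$ is continuous from $\T^\infty\times h^s$ to $h^s$.

If $f$ is a smooth function and $s>d/2$, then $w\mapsto f(w(x),x)$ is a smooth map from $H^s(\T^d,\C^m)$ to $H^s$, bounded on bounded sets (see \cite[Section 5.5.3]{RS}). Its differentials are multiplications by the derivatives of $f$ evaluated at $(w(x),x)$. As $H^s$ is an algebra, they too are bounded on bounded sets. We apply this to $w=(\triangle u,\nabla u,u)$ with $s=p-2$ and with $s=p-4>d/2$, and obtain:
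\begin{itemize}
\item[(P1)] $P:h^p\to h^{p-2}$ is continuous and is bounded on bounded sets.
\item[(P2)] $P:h^{p-2}\to h^{p-4}$ is smooth, and both $P$ and its (real-linear) differential $dP$ are Lipschitz on bounded sets.
\end{itemize}
By (P1), $R:h^p\to h^{p-2}$ is well defined and continuous.

\section{The effective equation}

Let $e_k$ be the sequence with $1$ in the $k$-th place and zeros elsewhere.

\begin{lem}\label{diag}
There are functions $r_k:h^p\to\C$ such that $R_k(v)=r_k(v)v_k$ and
\begin{equation}\label{rlip}
|r_k(v)-r_k(w)|\leqslant L\lambda_k|v-w|_{p-2}\quad\text{for}\quad v,w\in B(M),
\end{equation}
where $L=L(M)>0$ does not depend on $k$.
\end{lem}

\begin{proof}
Write $v=\Phi_\varphi\hat v$ with $\hat v=(|v_1|,|v_2|,\dots)$. We shift $\theta$ by $\varphi$ in \eqref{eff} and then integrate by parts in $\theta_k$, using $\partial_{\theta_k}\Phi_\theta\hat v=|v_k|\,ie^{i\theta_k}e_k$. This gives
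\[R_k(v)=e^{i\varphi_k}\int_{\T^\infty}e^{-i\theta_k}P_k(\Phi_\theta\hat v)\,d\theta=r_k(v)v_k,\]
where
\[r_k(v)=-i\int_{\T^\infty}e^{-i\theta_k}\,dP_k(\Phi_\theta\hat v)[ie^{i\theta_k}e_k]\,d\theta.\]
Now \eqref{rlip} follows from (P2), because $|\hat v-\hat w|_{p-2}\leqslant|v-w|_{p-2}$, $|e_k|_{p-2}=\lambda_k^{p/2-1}$, and $|z_k|\leqslant\lambda_k^{2-p/2}|z|_{p-4}$ for any $z$.
\end{proof}

\begin{defn}
A bounded solution of \eqref{eff} is a curve $v\in C([0,T],h^{p-2})$ that stays in some ball $B(M)$ and satisfies $v_k(\tau)=v_k(0)+\int_0^\tau R_k(v(s))\,ds$ for all $k$ and $\tau$.
\end{defn}

By Lemma~\ref{diag}, each coordinate of a bounded solution obeys a scalar linear equation with a continuous coefficient. Therefore
\begin{equation}\label{exp}
v_k(\tau)=v_k(0)\,e^{\rho_k(\tau;v)},\qquad\rho_k(\tau;v)=\int_0^\tau r_k(v(s))\,ds.
\end{equation}

\begin{lem}\label{comp}
Let $v,w$ be bounded solutions with values in $B(M)$, and put $K=e^{2LMT}$. If for some $k$ we have $v_j(0)=w_j(0)$ for all $j\neq k$, then
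\[|\rho_k(\tau;v)-\rho_k(\tau;w)|\leqslant K,\quad0\leqslant\tau\leqslant T.\]
If $v(0)=w(0)$, then $v=w$.
\end{lem}

\begin{proof}
Let $D(\tau)=\int_0^\tau|v-w|_{p-2}\,ds$. By \eqref{rlip}, $|\rho_j(\tau;v)-\rho_j(\tau;w)|\leqslant L\lambda_jD(\tau)$ for all $j$. Since $|e^z-e^{z'}|\leqslant(|e^z|+|e^{z'}|)\,|z-z'|$ for $z,z'\in\C$, formula \eqref{exp} gives
\[|v_j-w_j|\leqslant LD\,\lambda_j(|v_j|+|w_j|),\quad j\neq k.\]
For the remaining coordinate, $\lambda_k^{p/2-1}|v_k-w_k|\leqslant2M\lambda_k^{-1}$. Hence
\[\dot D=|v-w|_{p-2}\leqslant LD\,(|v|_p+|w|_p)+2M\lambda_k^{-1}\leqslant2LMD+2M\lambda_k^{-1}.\]
By Gronwall's inequality $L\lambda_kD(T)\leqslant K$, which proves the first claim. If $v(0)=w(0)$, this bound holds for every $k$, so $D(T)=0$.
\end{proof}

\section{Proof of the averaging theorem}

\begin{lem}\label{weyl}
If $g\in C([0,T]\times\T^\infty)$ and $0\leqslant\tau\leqslant T$, then
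\[\lim_{\epsilon\to0}\int_0^\tau g(s,-\epsilon^{-1}s\Lambda)\,ds=\int_0^\tau\!\!\int_{\T^\infty}g(s,\theta)\,d\theta\,ds.\]
\end{lem}

\begin{proof}
Both integrals are linear in $g$ and bounded by $T\sup|g|$. By the Stone--Weierstrass theorem it thus suffices to take $g=f(s)e^{il\cdot\theta}$, with $f$ continuous and $l$ a finitely supported integer vector. For $l=0$ the two integrals coincide. For $l\neq0$ the right-hand side vanishes, and so does the limit, by the Riemann--Lebesgue lemma, since $l\cdot\Lambda\neq0$.
\end{proof}

We pass to the interaction representation $a^\epsilon(\tau)=\Phi_{\epsilon^{-1}\tau\Lambda}v^\epsilon(\tau)$, which has the same actions as $v^\epsilon(\tau)$. With $v_0=\Psi(u_0)$ and $Y(\theta,a)=\Phi_{-\theta}P(\Phi_\theta a)$, equation \eqref{veq} becomes
\begin{equation}\label{aeq}
a^\epsilon(\tau)=v_0+\int_0^\tau Y(-\epsilon^{-1}s\Lambda,a^\epsilon(s))\,ds.
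\end{equation}
By Assumption A, for every $M_0$ there is $M=M(M_0)$ such that all curves $a^\epsilon$ with $v_0\in B(M_0)$ stay in $B(M)$.

\begin{lem}[convergence]\label{conv}
For every $v_0\in B(M_0)$ there is a bounded solution $v$ with $v(0)=v_0$ and with values in $B(M)$, and $a^\epsilon\to v$ in $C([0,T],h^{p-2})$ as $\epsilon\to0$.
\end{lem}

\begin{proof}
By \eqref{aeq} and (P1) the curves $a^\epsilon$ are uniformly Lipschitz in $h^{p-2}$, and they lie in the compact set $B(M)$. By the Arzel\`a--Ascoli theorem, any sequence $\epsilon\to0$ has a subsequence along which $a^\epsilon$ converges in $C([0,T],h^{p-2})$ to a curve $v$ with values in $B(M)$. Along this subsequence, by (P2), $Y_k(\theta,a^\epsilon(s))\to Y_k(\theta,v(s))$ uniformly in $(s,\theta)$ for each $k$. So \eqref{aeq} and Lemma~\ref{weyl}, applied to $g(s,\theta)=Y_k(\theta,v(s))$, give
\[v_k(\tau)-v_{0k}=\lim\int_0^\tau Y_k(-\epsilon^{-1}s\Lambda,v(s))\,ds=\int_0^\tau R_k(v(s))\,ds.\]
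Thus $v$ is a bounded solution with $v(0)=v_0$. By Lemma~\ref{comp} there is only one, so the whole family converges.
\end{proof}

\begin{lem}[continuity]\label{cont}
The solution $v$ of Lemma~\ref{conv} belongs to $C([0,T],h^p)$.
\end{lem}

\begin{proof}
Take $M_0=|v_0|_p+1$ and the corresponding $M$. Fix $k$ and replace the $k$-th coordinate of $v_0$ by $\lambda_k^{-p/2}$. The new vector lies in $B(M_0)$, so by Lemma~\ref{conv} it is the initial value of a bounded solution $w$ with values in $B(M)$. By \eqref{exp},
\[|e^{\rho_k(\tau;w)}|=\lambda_k^{p/2}|w_k(\tau)|\leqslant M.\]
Lemma~\ref{comp} now yields $|e^{\rho_k(\tau;v)}|\leqslant Me^K$, and hence
\[|v_k(\tau)|\leqslant Me^K|v_{0k}|\quad\text{for all $k$ and $\tau$}.\]
The series $\sum_kv_k(\tau)e_k$ of continuous curves therefore converges in $h^p$ uniformly in $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas \ref{conv} and \ref{cont}, $v$ is a solution of \eqref{eff} in $C([0,T],h^p)$ with $v(0)=\Psi(u_0)$. It is unique by Lemma~\ref{comp}, as every solution in this class is a bounded solution. The Cauchy--Schwarz inequality gives, for any $q$,
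\begin{equation}\label{cs}
|I(a)-I(b)|^\sim_q\leqslant(|a|_q+|b|_q)\,|a-b|_q.
\end{equation}
Taking $q=p$ we see that $I^0=I(v)\in C([0,T],h^p_I)$. This curve solves \eqref{av}, since
\[\dot I^0_k=\operatorname{Re}\big(\bar v_kR_k(v)\big)=\int_{\T^\infty}\operatorname{Re}\big(\overline{e^{i\theta_k}v_k}\,P_k(\Phi_\theta v)\big)\,d\theta=\langle F_k\rangle(I^0).\]
Finally, $a^\epsilon-v$ is bounded in $C([0,T],h^p)$ and tends to zero in $C([0,T],h^{p-2})$. By interpolation it tends to zero in $C([0,T],h^q)$ for every $q<p$. Since $I(v^\epsilon)=I(a^\epsilon)$, inequality \eqref{cs} shows that $I(v^\epsilon)\to I^0$ in $C([0,T],h^q_I)$.
\end{proof}

\end{document}
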